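# Sharp extension theorems on flag varieties: arbitrary cycles, tangent spaces and real orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Ng studied local biholomorphisms of $X=G/P$ that respect the translates of a closed orbit of a parabolic subgroup. We replace this orbit by an arbitrary connected complex submanifold $Z$, which need not be homogeneous, closed or algebraic. We give a necessary and sufficient condition on $Z$ for all such maps to extend to automorphisms of $X$. We also solve the extension problem, in every Picard number, for maps that preserve only the tangent spaces of the Hong–Ng cycles and for maps that preserve an orbit of a real form. These results follow from a structure theorem for Lie algebras of vector fields containing $\mathfrak g$.

## 1. Introduction

Let $G=G_1\times\dots\times G_s$ be a simply connected complex semisimple group with simple factors $G_i$. Let $X=G/P=X_1\times\dots\times X_s$ be a flag variety with all $\dim X_i>0$, and put $o=eP$. The letter $R$ always denotes a parabolic subgroup with $P\subset R\subset G$. We write $\pi_R:X\to G/R$ for the projection and $\mathcal V_R=\ker d\pi_R$.

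A *local biholomorphism* is a biholomorphism from a connected open set $U\subset X$ onto an open set. It *extends* if it is the restriction of a global isomorphism.

### 1.1. Known results

**Cycles.** Let $Q$ be a parabolic subgroup such that $P\cap Q$ is parabolic. The translates of the closed orbit $Qo$ are called *$Q$-cycles*. The main theorem of Hong and Ng [HN, Theorem 1.1] asserts that local biholomorphisms sending pieces of $Q$-cycles into $Q$-cycles extend, provided no proper parabolic subgroup contains $P$ and $Q$.

**Tangent spaces.** Extension theorems for particular first-order structures are due to Ochiai [Oc], Yamaguchi [Ya] and Hwang–Mok [HM]. Using work of Mok–Zhang [MZ], Hong and Ng treat maps preserving the tangent spaces of $Q$-cycles when $X$ has Picard number one [HN, Theorem 1.5].

**Real orbits.** Kaup and Zaitsev [KZ] prove extension for maps preserving a holomorphically nondegenerate real-form orbit of finite type, when $X$ is Hermitian symmetric. For general $X$, [HN, Theorem 1.2] treats orbits that have a "holomorphic cover" by $Q$-cycles.

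**Lie algebras.** Yamaguchi [Ya] determines the infinitesimal symmetries of the standard distribution on $G/P$. Boniver and Mathonet [BM] show that, for irreducible Hermitian symmetric $X$, the global vector fields form a maximal subalgebra of the polynomial vector fields.

The statements in the arXiv version of [HN] need two qualifications. Theorem 1.5 there must exclude projective space. Theorem 1.1 needs the hypothesis "$P$ is reduced mod $Q$", under which the main part of its proof is carried out. For example, in $X=\mathrm{Fl}(1,2;4)$ consider the cycles $\{V_1\subset V_2\subset H\}$, with $H$ a hyperplane. They satisfy the connectivity hypothesis, yet every local biholomorphism covering the identity of $\mathrm{Gr}(2,4)$ preserves them.

### 1.2. New results

Let $Z\subset X$ be a connected, locally closed complex submanifold, translated so that $o\in Z$. For an irreducible subvariety, take its smooth locus. Call $Z$ **nondegenerate** if:

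* **(N1)** there is no $R\ne G$ such that $Z$ lies in a fibre of $\pi_R$;
* **(N2)** there is no $R\neq P$ such that $\mathcal V_R|_Z\subset TZ$.

In Picard number one this says only that $0<\dim Z<\dim X$.

A local biholomorphism $f:U\to X$ *respects the translates of $Z$* if there is a nonempty open set $\Omega\subset G$, with $\Omega o\subset U$, such that for each $g\in\Omega$ the map $f$ sends the germ $(gZ,go)$ into some translate of $Z$.

**Theorem 1.** *Every local biholomorphism of $X$ that respects the translates of $Z$ extends if and only if $Z$ is nondegenerate.*

Suppose $Z=Qo$ for a connected algebraic subgroup $Q$. By homogeneity, nondegeneracy then means

$$\mathfrak p+\mathfrak q\text{ generates }\mathfrak g,\quad\text{and no subalgebra }\mathfrak r\text{ satisfies }\mathfrak p\subsetneq\mathfrak r\subset\mathfrak p+\mathfrak q. \tag{1}$$

For $Q$-cycles these are the connectivity and reducedness conditions above. So Theorem 1 contains the main theorem of [HN], which concerns finitely many families of cycles on each $X$. It also applies to all Schubert varieties, all other irreducible subvarieties, and transcendental germs. It uses only an arbitrarily small open set of translates.

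For $Q$-cycles, the hypothesis on the map can be weakened to a first-order one in every Picard number.

**Theorem 2.** *Let $Q$ and $P\cap Q$ be parabolic. The following are equivalent.*

1. *Every local biholomorphism sending tangent spaces of $Q$-cycles to tangent spaces of $Q$-cycles extends.*
2. *Condition (1) holds and no factor $X_i$ is a projective space.*

For real orbits, neither Hermitian symmetry nor a holomorphic cover is needed. Since the base point is arbitrary, the next theorem covers every orbit of every real form.

**Theorem 3.** *Let $G_0$ be a real form of $G$ with conjugation $\tau$. Put $M=G_0o$ and $\mathfrak q=\tau\mathfrak p$. Every local biholomorphism $f:U\to X$ with $\emptyset\neq f(U\cap M)\subset M$ extends if and only if (1) holds.*

*If (1) holds, every local biholomorphism taking an open piece of $M$ onto an open piece of a real-form orbit in any flag variety $X'$ extends to an isomorphism $X\to X'$.*

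In CR terms, (1) says that $M$ is of finite type and holomorphically nondegenerate [AMN].

These theorems rest on a classification. Let $\Theta$ be the Lie algebra of polynomial vector fields on the big cell of $X$ centred at $o$. Then $\mathfrak g\subset\mathfrak a:=H^0(X,TX)\subset\Theta$. In §2.2 we list finitely many infinite-dimensional $\mathfrak g$-stable subalgebras of $\Theta$, called **model algebras**. They consist of gauge, point, or contact transformations.

**Theorem 4.** *A Lie algebra $\mathcal L$ with $\mathfrak g\subset\mathcal L\subset\Theta$ either lies in $\mathfrak a$ or contains a model algebra.*

This also settles the extension problem for all invariant differential equations on submanifolds. Let $J^r_k(X)$ be the bundle of $r$-jets of $k$-dimensional submanifolds, so that $J^1_k(X)=\mathrm{Gr}(k,TX)$. A map $f$ *preserves* $\mathcal C\subset J^r_k(X)$ if $f_*\mathcal C_x=\mathcal C_{f(x)}$ for all $x$ in its domain. A Lie algebra of vector fields preserves $\mathcal C$ if its local flows do.

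**Theorem 5.** *Let $\mathcal C\subset J^r_k(X)$ be a $G$-invariant closed analytic subset. Every local biholomorphism preserving $\mathcal C$ extends if and only if no model algebra preserves $\mathcal C$.*

*In particular, suppose $X$ has Picard number one and $\emptyset\ne\mathcal C\neq J^r_k(X)$. Then all such maps extend, unless $X$ has a $G$-invariant contact structure whose polynomial contact fields all preserve $\mathcal C$.*

To my knowledge, Theorems 1–5 are new in this generality. The main external input is the following classical theorem, whose irreducible case is used in the same spirit in [BM].

**Cartan's theorem** ([GQS], [Gu]). *Let $\widehat{\mathcal L}$ be a closed, transitive, infinite-dimensional Lie algebra of formal vector fields on $(\mathbb C^n,0)$ whose isotropy subalgebra is maximal. Then $\widehat{\mathcal L}$ is one of the following:*

* *all formal fields;*
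* *all fields preserving a formal volume or symplectic form, either exactly or up to a constant factor;*
* *all fields preserving a formal contact distribution.*

## 2. Preliminaries

### 2.1. Formal vector fields

Fix a Cartan subalgebra and a Borel subalgebra containing it, both in $\mathfrak p$. Write $\mathfrak g=\mathfrak n_R\oplus\mathfrak r$, where $\mathfrak n_R$ is the opposite nilradical. Let $\mathfrak l_R$ be the standard Levi subalgebra, and let $N_R$, $L_R$ be the corresponding groups.

Put $F_R=R/P$. The map $(y,z)\mapsto yz$ identifies $N_R\times F_R$ with the part of $X$ over the big cell $N_R\subset G/R$. The radical of $R$ acts trivially on $F_R$. Call a simple ideal $\mathfrak m\subset\mathfrak l_R$ *active* if $\mathfrak m\not\subset\mathfrak p$. Then $F_R$ is a flag variety for the sum of the active ideals.

Write $\mathfrak n=\mathfrak n_P$ and $N=N_P$. Let $E$ be the grading element of $\mathfrak p$, so that $\mathfrak n=\mathfrak g_{-\mu}\oplus\dots\oplus\mathfrak g_{-1}$ is generated by $\mathfrak g_{-1}$. In exponential coordinates on $N$ we have $E=\sum w_jx_j\partial_j$, with positive integer weights of maximum $\mu$.

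Hence $\Theta=\bigoplus_{d\ge-\mu}\Theta_d$, with finite-dimensional pieces, and the formal fields at $o$ form $\widehat\Theta=\prod\Theta_d$. Every $\mathfrak g$-submodule of $\Theta$ is graded. Every closed $\mathfrak g$-submodule of $\widehat\Theta$ is the closure of its intersection with $\Theta$.

The space $\Theta_{-\mu}$ is spanned by the $\partial_j$ with $w_j=\mu$, so it equals $\mathfrak g_{-\mu}$. Writing $V(o)$ for the space of values at $o$, we get:

$$\text{a graded subspace }V\subset\Theta\text{ with }V(o)=T_oX\text{ contains }\mathfrak g_{-\mu}\neq0. \tag{2}$$

For another flag variety $Y$ we write $\Theta(Y)$, and we again call the base point $o$.

**Lemma 2.1.** *Let $V$ be an $\mathfrak n$-stable space of formal sections at $o$ of a homogeneous vector bundle. If every element of $V$ vanishes at $o$, then $V=0$.*

*Proof.* Since $\mathfrak n$ spans $T_oX$, a suitable element of $\mathfrak n$ turns a section of order exactly $m\geq1$ into one of order exactly $m-1$. ∎

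Parts (a) and (b) of the next lemma are variants of results in [KZ, §3].

**Lemma 2.2.**

(a) *Every finite-dimensional $\mathfrak g$-submodule $V\subset\widehat\Theta$ lies in $\mathfrak a$.*

(b) *Let $f:(X,o)\to X'=G'/P'$ be a germ of biholomorphism to a flag variety. If $f^*\mathfrak g'\subset\mathfrak a$, then $f$ extends.*

(c) *Let $V\subset\Theta$ be a $\mathfrak g$-stable subalgebra. Then $V(o)=\mathfrak r/\mathfrak p$ for some $R$, and $V$ is tangent to the fibres of $\pi_R$.*

*Proof.* (a) The space $V$ is a $G$-module, and evaluation at $o$ is $P$-equivariant. Frobenius reciprocity gives a $G$-map $\sigma:V\to\mathfrak a$ with $\sigma(v)(o)=v(o)$. Apply Lemma 2.1 to $\{v-\sigma(v):v\in V\}$.

(b) Take $G'$ simply connected and $P'$ the stabilizer of $f(o)$. The fields $f^*\mathfrak g'$ integrate to an action of $G'$ on $X$. The stabilizer of $o$ has Lie algebra $\mathfrak p'$, so it is $P'$. The orbit of $o$ is open and compact, which gives an isomorphism $X'\to X$. It is inverse to $f$ near $o$, because $f$ intertwines the local flows.

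(c) The $P$-stable subspace $V(o)$ defines an invariant distribution $\mathcal D$. By Lemma 2.1 for $TX/\mathcal D$, the elements of $V$ are sections of $\mathcal D$. They span $\mathcal D$ near $o$, so $\mathcal D$ is involutive. Invariant involutive distributions correspond to subalgebras $\mathfrak r\supset\mathfrak p$. ∎

The group $\mathrm{Aut}(X)$ is algebraic, so by Noetherianity its elements are determined by their jets of some fixed order at $o$. Thus:

$$\text{a germ }f\neq\mathrm{id}\text{ tangent to the identity to high enough order at }o\text{ does not extend.} \tag{3}$$

This applies to the time-one map of any nonzero field vanishing to high enough order at $o$.

### 2.2. The model algebras

For an active ideal $\mathfrak m\subset\mathfrak l_R$, let

$$\mathfrak G(R,\mathfrak m)=\mathbb C[N_R]\otimes\mathfrak m$$

be the algebra of vertical fields $\sum a_j(y)\xi_j(z)$, with $\xi_j\in\mathfrak m$, on $N_R\times F_R$. It is the space of sections of $G\times_R\mathfrak m$ over $N_R$, so it is $\mathfrak g$-stable. For $R=G$ it is a simple ideal of $\mathfrak g$.

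The **model algebras** are the following. Each comes with two parabolic subgroups $R\neq G$ and $R^*\supsetneq P$.

**I. Gauge algebras.** These are the algebras $\mathfrak G(R,\mathfrak m)$ with $R\neq G$. Put $\mathfrak r^*=\mathfrak p+\mathfrak m$.

**II. Point algebras.** Let $Y=G/R$ be a positive-dimensional quotient of one factor $X_i$. Suppose $X_i\to Y$ is equivariantly isomorphic to the bundle of flags of a fixed type in $TY$. The empty type, $X_i=Y$, is allowed. The algebra consists of the natural lifts to $X_i$ of all fields in $\Theta(Y)$, acting trivially on the other factors. Put $R^*=PG_i$.

**III. Contact algebras.** Let $Y=G/R$ be a quotient of $X_i$, of dimension at least 3, with an invariant contact distribution $D$. Suppose $X_i\to Y$ is equivariantly isomorphic to the bundle of isotropic flags of a fixed, possibly empty, type in $D$. The algebra consists of the natural lifts of all contact fields in $\Theta(Y)$. Put $R^*=PG_i$.

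Recall that contact fields correspond bijectively to their Hamiltonians, the sections of $TY/D$, through an algebraic first-order differential operator. In Darboux coordinates, with contact form $dt-\sum p_jdq_j$, the field with Hamiltonian $h$ is

$$\xi_h=-\sum h_{p_j}\partial_{q_j}+\sum(h_{q_j}+p_jh_t)\partial_{p_j}+\Big(h-\sum p_jh_{p_j}\Big)\partial_t. \tag{4}$$

In particular, every finite jet of a contact field is the jet of a polynomial contact field.

**Lemma 2.3.** *Let $\mathfrak M$ be a model algebra, let $m\geq1$, and let $x\in N$ satisfy $\pi_R(x)\neq\pi_R(o)$. The fields in $\mathfrak M$ that vanish to order at least $m$ at $o$ span $\mathcal V_{R^*}$ at $x$.*

*Proof.* The algebra $\mathfrak M$ itself spans $\mathcal V_{R^*}$ at $x$. Choose $\chi\in\mathbb C[N_R]$ vanishing to high order at $\pi_R(o)$, with $\chi-1$ vanishing to order 3 at $\pi_R(x)$. Multiply by $\chi$ the field itself (type I), the underlying field on $Y$ (type II), or its Hamiltonian (type III). The result lies in $\mathfrak M$, vanishes to high order at $o$, and has the same value at $x$. ∎

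**Lemma 2.4.** *Let $G$ be simple and $Y=G/R$.*

(a) *If $R$ is transitive on $\mathrm{Gr}(k,T_oY)$ for some $0<k<\dim Y$, then $(G,Y)\cong(SL_{n+1},\mathbb P^n)$.*

(b) *If $Y$ has an invariant contact distribution $D$, and $R$ is transitive on the isotropic $k$-planes of $D_o$ for some $1\le k\le\frac12\dim D_o$, then $(G,Y)\cong(Sp_{2n+2},\mathbb P^{2n+1})$.*

*Proof.* (a) The $R$-module $T=T_oY$ is irreducible, since $\dim(W\cap T')$ is not constant on $\mathrm{Gr}(k,T)$ when $0\ne T'\subsetneq T$. So the grading of $\mathfrak g$ has depth one, and $Y$ is Hermitian symmetric.

Given distinct weights $\beta,\gamma$ of $T$, choose a $k$-dimensional sum $W$ of weight spaces containing the weight $\beta$ but not $\gamma$. The map $\mathfrak r\to\mathrm{Hom}(W,T/W)$ is onto, so $\gamma-\beta$ is a root. Thus no two weights of $T$ are strongly orthogonal. Hence $Y$ has rank one, which gives (a).

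(b) By Boothby's theorem [Bo], $Y$ is the closed orbit in $\mathbb P(\mathfrak g)$. Let $\theta$ be the highest root. The weights of $D_o$ are the roots $-\beta$ with $\langle\beta,\theta^\vee\rangle=1$. The symplectic form pairs $-\beta$ with $\beta-\theta$.

Choose an isotropic $k$-dimensional sum $W$ of weight spaces containing the weight $-\beta$. Then $2\beta-\theta$ is a nonzero weight of the tangent space at $W$ of the isotropic Grassmannian. By transitivity it is a root. If $\beta$ were long, we would have $|2\beta-\theta|^2=3|\theta|^2$, which is impossible. So all long roots other than $\pm\theta$ are orthogonal to $\theta$, and $G$ is of type $C$. ∎

Consequently, $X_i\neq Y$ occurs in types II and III only for the varieties of flags, respectively symplectic isotropic flags, that begin with a line.

## 3. Proof of Theorem 4

### Step 1. Subalgebras stable under $\mathfrak g$

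**Lemma 3.1.** *Let $V\subset\Theta$ be a $\mathfrak g$-stable subalgebra containing $1\otimes\mathfrak m\subset\mathfrak G(R,\mathfrak m)$. Then there is $R'\supset R$ such that $\mathfrak m$ is an ideal of $\mathfrak l_{R'}$ and $V\cap\mathfrak G(R,\mathfrak m)=\mathfrak G(R',\mathfrak m)$.*

*Proof.* The intersection $V'$ is an $\mathfrak m$-submodule of $\mathbb C[N_R]\otimes\mathfrak m$. By Schur's lemma, $V'=A\otimes\mathfrak m$ for a subspace $A$ containing $1$. Since $[\mathfrak m,\mathfrak m]=\mathfrak m$, the space $A$ is a subalgebra. For $\eta\in\mathfrak g$, $a\in A$ and $\xi\in\mathfrak m$,

$$(\eta a)\otimes\xi=[\eta,a\otimes\xi]-a[\eta,1\otimes\xi]\in V'.$$

So $A$ is $\mathfrak g$-stable. It follows that

$$\mathfrak r'=\{\eta\in\mathfrak g:(\eta a)(o)=0\text{ for all }a\in A\}$$

is a subalgebra containing $\mathfrak r$.

Apply Lemma 2.1 to the differentials of elements of $A$, restricted to $\mathcal V_{R'}$. This gives $A\subset\mathbb C[N_{R'}]$. The subalgebra $A$ is graded by $E$, and its differentials span $T_o^*(G/R')$. As the weights are positive, the graded Nakayama lemma gives $A=\mathbb C[N_{R'}]$.

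The restriction of $V'$ to $F_{R'}$ is therefore $1\otimes\mathfrak m$. It is an $\mathfrak l_{R'}$-module on which $\mathfrak m$ acts by the adjoint representation and $\mathfrak n_R\cap\mathfrak l_{R'}$ acts trivially. The simple ideal $\mathfrak m'\subset\mathfrak l_{R'}$ containing $\mathfrak m$ acts nontrivially, hence faithfully. So $\mathfrak m'\cap\mathfrak n_R=0$. This forces $\mathfrak m'\subset\mathfrak l_R$, and hence $\mathfrak m'=\mathfrak m$.

In particular $\mathfrak m$ commutes with $N_R\cap L_{R'}$. So the fields $1\otimes\mathfrak m$ are the same for $R$ and for $R'$, and $V'=\mathfrak G(R',\mathfrak m)$. ∎

**Lemma 3.2.** *Every nonzero $\mathfrak g$-stable subalgebra $V\subset\Theta$ contains a gauge algebra or a simple ideal of $\mathfrak g$. In particular, it is not solvable.*

*Proof.* Choose $R$ minimal such that $V$ contains a nonzero field tangent to the fibres of $\pi_R$. Then $R\ne P$, and these fields form a $\mathfrak g$-stable subalgebra. Let $V_0$ be its subalgebra of $\mathfrak n_R$-invariants. It is nonzero because $\mathfrak n_R$ lowers degrees.

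On $N_R\times F_R$, the elements of $V_0$ are vertical and independent of $y$. So $V_0$ is an $\mathfrak l_R$-stable subalgebra of $\Theta(F_R)$. Lemma 2.2(c) for $F_R$ and the minimality of $R$ give $V_0(o)=T_oF_R$.

By (2) for $F_R$, the algebra $V_0$ meets the sum of the active ideals nontrivially. The intersection is an ideal, so it contains an active ideal $\mathfrak m$. Thus $1\otimes\mathfrak m\subset V$, and Lemma 3.1 applies. ∎

For the rest of this section, assume that $\mathfrak g\subset\mathcal L\subset\Theta$, that $\mathcal L\not\subset\mathfrak a$, and that $\mathcal L$ contains no gauge algebra. We must find a point or contact algebra in $\mathcal L$.

### Step 2. Reduction to simple groups

We claim that $\mathcal L=\bigoplus_i\mathcal L_i$, where $\mathcal L_i=\mathcal L\cap\Theta(X_i)$.

Let $\mathcal O_i$ be the coordinate ring of the big cell of $X_i$, and let $\mathcal O_i'=\bigotimes_{j\ne i}\mathcal O_j$. Then

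$$\Theta=\bigoplus_i\mathcal O_i'\otimes\Theta(X_i).$$

The Casimir operator $c_i$ of $\mathfrak g_i$ preserves degrees. Each of its generalized eigenspaces in $\mathcal O_i$ or $\Theta(X_i)$ is a graded $\mathfrak g_i$-submodule. Its lowest-degree part therefore contains a lowest weight vector.

In $\mathcal O_i$ such a vector is constant, so the eigenvalue is $0$. In $\Theta(X_i)$ it does not vanish at $o$, by Lemma 2.1, so its weight is $-\beta$ for a positive root $\beta$. The eigenvalue is then $(\beta,\beta+2\delta)>0$, where $\delta$ is half the sum of the positive roots.

So $c_i$ is invertible on the $i$-th summand of $\Theta$ and locally nilpotent on the others. Since $\mathcal L$ is stable under every $c_i$,

$$\mathcal L=\bigoplus_i\mathcal L^i,\qquad \mathcal L^i=\mathcal L\cap\big(\mathcal O_i'\otimes\Theta(X_i)\big).$$

Suppose $\mathcal L^i\neq\mathcal L_i$. Put $\mathfrak g'=\bigoplus_{j\ne i}\mathfrak g_j$ and grade $\mathcal L^i$ by the grading element of $\mathfrak g'$. The least positive degree that occurs is $1$. Otherwise an element of that degree would be killed by $\mathfrak g'_{-1}$, hence by $\mathfrak n\cap\mathfrak g'$, and so would have degree $0$.

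The degree-one part of $\mathcal O_i'$ is $(\mathfrak g'_{-1})^*$, whose weight spaces are lines. So $\mathcal L$ contains a nonzero field $a\xi$, with $a\in\mathcal O_i'$ of degree one and $\xi\in\Theta(X_i)$. Put

$$I=\{\zeta\in\Theta(X_i):a\zeta\in\mathcal L\}\neq0.$$

Bracketing with an $\eta\in\mathfrak g'_{-1}$ such that $\eta a=1$ shows that $I\subset\mathcal L_i$. Also $[\mathcal L_i,I]\subset I$, so $I$ is a $\mathfrak g$-stable subalgebra of $\mathcal L$. By Lemma 3.2, $I\supset\mathfrak g_i$. That is, $a\mathfrak g_i\subset\mathcal L$.

Apply Lemma 3.1 with $V=\mathcal L$, $R=PG_i$ and $\mathfrak m=\mathfrak g_i$. The resulting algebra $\mathfrak G(R',\mathfrak g_i)$ contains $a\mathfrak g_i$, so $R'\neq G$. It is a gauge algebra in $\mathcal L$, a contradiction. This proves the claim.

Some $\mathcal L_i$ is not contained in $\mathfrak a$, and model algebras of $X_i$ are model algebras of $X$. So we may assume that **$G$ is simple**. By Lemma 2.2(a), $\mathcal L$ is infinite-dimensional.

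### Step 3. A primitive quotient

Let $\mathcal L^o$ be the subalgebra of fields vanishing at $o$, so that $\mathcal L=\mathfrak g+\mathcal L^o$. Choose a maximal proper subalgebra $\mathcal K\supset\mathcal L^o$. Then $\mathcal K=\mathfrak r+\mathcal L^o$, where $\mathfrak r=\mathcal K\cap\mathfrak g$ is a proper parabolic subalgebra containing $\mathfrak p$. Put $Y=G/R$.

For $\xi\in\mathcal L$, the map $v\mapsto[\xi,v]\bmod\mathcal V_R$ is a section $b(\xi)$ of $\mathrm{Hom}(\mathcal V_R,TX/\mathcal V_R)$. The assignment $b$ is $\mathfrak g$-equivariant and vanishes on $\mathfrak g$. For $\xi\in\mathcal L^o$ we have $b(\xi)(o)=0$, because $[\xi,\mathfrak r]\subset\mathcal K$. By Lemma 2.1, $b=0$.

So every $\xi\in\mathcal L$ projects to a field $\bar\xi\in\Theta(Y)$. The kernel of the projection is an ideal that does not contain $\mathfrak g$. By Lemma 3.2 it is zero.

The image $\bar{\mathcal L}\cong\mathcal L$ is transitive and infinite-dimensional. Its isotropy subalgebra is the image of $\mathcal K$, so it is maximal. The formal closure of $\bar{\mathcal L}$ is the sum of $\bar{\mathcal L}$ and its own isotropy subalgebra, so it has the same properties. Hence Cartan's theorem applies to the closure.

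In the volume and symplectic cases, $\mathfrak g=[\mathfrak g,\mathfrak g]$ would preserve a formal volume form on $Y$. This is impossible, since the grading element $E_R$ of $\mathfrak r$ vanishes at $o$ and its linear part has nonzero trace.

In the contact case, the value $D_o$ of the formal contact distribution is $R$-stable and defines an invariant distribution $D$ on $Y$. By Lemma 2.1 for $TY/D$, the formal distribution is the Taylor expansion of $D$.

Finally, $\bar{\mathcal L}$ is graded by $E_R$, so it is the polynomial part of its closure. Therefore **$\bar{\mathcal L}$ is either $\Theta(Y)$ or the algebra of all polynomial contact fields of an invariant contact structure $D$.**

### Step 4. The fibre

If $R=P$ we are done. Otherwise put $S=SL(T_oY)$ in the first case and $S=Sp(D_o)$ in the second.

Take the linear part of $\bar\xi$ at $o$, restrict it to $D_o$ in the contact case, and remove the scalar part. This gives a surjective homomorphism $\lambda:\mathcal K\to\mathfrak s$. For every $m\geq2$, its kernel is solvable modulo the fields $\xi$ such that $\bar\xi$ vanishes to order $m$.

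The fields in $\mathcal K$ are tangent to $F_R$. Let $\rho:\mathcal K\to\Theta(F_R)$ be restriction. Since $\rho(E_R)=0$, the homomorphism $\rho$ kills every eigenspace of $\mathrm{ad}\,E_R$ with nonzero eigenvalue. In particular, it kills $\xi$ whenever $\bar\xi$ vanishes to sufficiently high order.

Hence $\rho(\ker\lambda)$ is a solvable $\mathfrak l_R$-stable subalgebra of $\Theta(F_R)$. It is zero by Lemma 3.2 for $F_R$. So $\rho$ factors through $\mathfrak s$. By Lemma 2.2(a), its image consists of global fields on $F_R$.

We obtain an action of $S$ on $F_R$, which is transitive because $\mathfrak r\subset\mathcal K$. Thus $F_R$ is a variety of flags in $T_oY$, or of isotropic flags in $D_o$. The connected group $R$ acts on it through its linear isotropy representation. So $X=G\times_RF_R$ is the corresponding flag bundle over $Y$.

Let $\tilde\xi$ be the natural lift of $\bar\xi$ to this bundle. The map $\xi\mapsto\xi-\tilde\xi$ is $\mathfrak g$-equivariant and vanishes on $\mathfrak g$. For $\xi\in\mathcal K$, the difference vanishes on $F_R$ by construction. Since $\mathcal L=\mathfrak g+\mathcal K$, Lemma 2.1 gives $\xi=\tilde\xi$ for all $\xi$. So $\mathcal L$ is a point or contact algebra, and Theorem 4 is proved. ∎

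## 4. Arbitrary cycles

**Proposition 4.1.** *Let $\mathfrak t\subset\widehat\Theta$ be a closed subalgebra such that $\mathfrak g+\mathfrak t$ contains no model algebra.*

(a) *Every $\mathfrak g$-submodule of $\widehat\Theta$ contained in $\mathfrak g+\mathfrak t$ lies in $\mathfrak a$.*

(b) *Let $f:(X,o)\to X$ be a germ of biholomorphism. If $(fg)^*\mathfrak g\subset\mathfrak g+\mathfrak t$ for all $g\in G$ near $e$, then $f$ extends.*

*Proof.* (a) The subspace $\mathfrak g+\mathfrak t$ is closed. Hence so is the largest $\mathfrak g$-submodule it contains,

$$\mathcal H=\{\xi\in\widehat\Theta:U(\mathfrak g)\xi\subset\mathfrak g+\mathfrak t\}.$$

Since $\mathfrak g\subset\mathcal H$, we have $\mathcal H=\mathfrak g+(\mathcal H\cap\mathfrak t)$. Therefore

$$[\mathcal H,\mathcal H]\subset\mathcal H+\mathfrak t\subset\mathfrak g+\mathfrak t.$$

But $[\mathcal H,\mathcal H]$ is a $\mathfrak g$-submodule, so it lies in $\mathcal H$. Thus $\mathcal H$ is a Lie algebra. By Theorem 4, its dense subalgebra $\mathcal H\cap\Theta$ lies in the finite-dimensional space $\mathfrak a$. So $\mathcal H\subset\mathfrak a$.

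(b) Differentiating repeatedly in $g$ at $e$ gives $f^*\mathfrak g\subset\mathcal H$. Apply (a) and Lemma 2.2(b). ∎

Let $\mathfrak t_Z\subset\widehat\Theta$ be the closed subalgebra of formal fields tangent to $Z$.

**Lemma 4.2.** *If $Z$ is nondegenerate, then $\mathfrak g+\mathfrak t_Z$ contains no model algebra.*

*Proof.* Suppose $\mathfrak M\subset\mathfrak g+\mathfrak t_Z$. Then the formal sections of the normal bundle of $Z$ induced by $\mathfrak M$ form a finite-dimensional space. Its nonzero elements have bounded order at $o$. So, for large $m$, every field in $\mathfrak M$ vanishing to order $m$ at $o$ is tangent to the component $Z^\circ$ of $Z\cap N$ through $o$.

By (N1), the points $x$ with $\pi_R(x)\neq\pi_R(o)$ are dense in $Z^\circ$. At these points, Lemma 2.3 gives $(\mathcal V_{R^*})_x\subset T_xZ$. By the identity theorem this inclusion holds on all of $Z$, contradicting (N2). ∎

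### Proof of Theorem 1

**Sufficiency.** Let $Z$ be nondegenerate and let $f$ respect its translates. Consider

$$\Sigma=\{(g,h)\in\Omega\times G:\ h^{-1}fg\text{ maps the germ }(Z,o)\text{ into }Z\}.$$

Near each of its points, $\Sigma$ is defined by holomorphic equations. Indeed, compose local equations of $Z$ with $h^{-1}fg|_Z$ and set all Taylor coefficients at $o$ equal to zero. So $\Sigma$ is a countable union of complex manifolds.

It projects onto $\Omega$. By Sard's theorem, the projection has a holomorphic section $g\mapsto(g,h(g))$ near some point $g_0$. Replacing $f$ by $fg_0$, we may assume $g_0=e$. For $g$ near $e$, the map $f_g=h(g)^{-1}fg$ then sends $(Z,o)$ onto $(Z,f_g(o))$.

For $\xi\in\mathfrak g$ we have

$$f_{g\exp(t\xi)}=k_t\circ f_g\circ\exp(t\xi),$$

where $k_t$ is a holomorphic curve in $G$ with $k_0=e$. Differentiating at $t=0$ gives $\xi+f_g^*\eta\in\mathfrak t_Z$ for some $\eta\in\mathfrak g$. If $\nu:\widehat\Theta\to\widehat\Theta/\mathfrak t_Z$ is the quotient map, this says

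$$\nu(\mathfrak g)\subset\nu(f_g^*\mathfrak g).$$

Let $\mathfrak g_Z\subset\mathfrak g$ consist of the fields tangent to $Z$. As $Z$ is connected, an element of $\mathfrak g$ tangent to $Z$ near one point lies in $\mathfrak g_Z$. So both sides have dimension $\dim\mathfrak g/\mathfrak g_Z$, and they are equal. Thus

$$(fg)^*\mathfrak g=f_g^*\mathfrak g\subset\mathfrak g+\mathfrak t_Z.$$

By Lemma 4.2 and Proposition 4.1(b), the germ of $f$ extends. The extension agrees with $f$ on its connected domain.

**Necessity.** Suppose (N1) fails for $R$. On $N_R\times F_R$ take $f(y,z)=(\phi(y),z)$, where $\phi$ is any germ of biholomorphism fixing the origin. On each fibre, $f$ agrees with the element $\phi(y)y^{-1}$ of $G$. Every translate of $Z$ lies in a fibre, so $f$ respects the translates.

Suppose (N2) fails for $R$. In a product neighbourhood of $o$, the manifold $Z$ is a union of local fibres of $\pi_R$. Any germ $f$ fixing $o$ with $\pi_R\circ f=\pi_R$ then maps $(gZ,go)$ into $gZ$ for all $g$ near $e$.

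In both cases (3) provides such an $f$ that does not extend. ∎

## 5. Real orbits: proof of Theorem 3

Put $Q=\tau P$ and $Z=Qo$. This is an open subset of a Schubert variety, and in general it is not a $Q$-cycle in the sense of [HN].

The orbit $M$ is a locally closed real-analytic submanifold. It is generic, meaning $TM+iTM=TX$ along $M$, because $\mathfrak g=\mathfrak g_0+i\mathfrak g_0$. Let $\varrho(x,\bar x)=0$ be local defining equations. We use the standard properties of the Segre variety

$$S_o=\{x:\varrho(x,\bar o)=0\},$$

for which see [BER]. It is a germ of complex submanifold with tangent space $T_oM\cap iT_oM$. It is preserved by every germ of biholomorphism that fixes $o$ and preserves $M$.

We claim that $S_o=(Z,o)$. The map $g\mapsto\varrho\big(go,\overline{\tau(g)o}\big)$ is holomorphic near $e$ and vanishes on $G_0$, so it vanishes identically. For $g\in Q$ we have $\tau(g)o=o$, and hence $(Z,o)\subset S_o$. The dimensions agree:

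$$\dim S_o=\dim_{\mathbb R}M-\dim X=\dim\mathfrak p-\dim(\mathfrak p\cap\mathfrak q)=\dim Z.$$

This proves the claim.

**Sufficiency.** Assume (1), so that $Z$ is nondegenerate. Let $\mathfrak{hol}$ be the real Lie algebra of germs at $o$ of holomorphic fields whose real-time flows preserve $M$.

Given $\xi\in\mathfrak{hol}$, choose $\eta\in\mathfrak g_0$ with $\eta(o)=\xi(o)$. The flow of $\xi-\eta$ fixes $o$ and preserves $M$, so it preserves $S_o$. Hence $\xi\in\mathfrak g+\mathfrak t_Z$. The complex span of $\mathfrak{hol}$ is $\mathfrak g$-stable, since $\mathfrak g_0\subset\mathfrak{hol}$. By Lemma 4.2 and Proposition 4.1(a), it lies in $\mathfrak a$.

Now let $f$ take an open piece of $M$ onto an open piece of a $G_0'$-orbit in $X'=G'/P'$. This includes the case $\emptyset\ne f(U\cap M)\subset M$, by dimension. After composing with an element of $G_0$, we may assume that the piece contains $o$. Then $f^*\mathfrak g_0'\subset\mathfrak{hol}$, so $f^*\mathfrak g'\subset\mathfrak a$. By Lemma 2.2(b), $f$ extends.

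**Necessity.** Suppose $\mathfrak p\subsetneq\mathfrak r\subset\mathfrak p+\mathfrak q$. Then $(\mathcal V_R)_o\subset T_oZ\subset T_oM$, and $\mathcal V_R|_M\subset TM$ by homogeneity. So $M$ is locally a union of fibres of $\pi_R$. Every germ that fixes $o$ and covers the identity of $G/R$ preserves $M$.

Suppose instead that $\mathfrak p+\mathfrak q$ generates a proper subalgebra $\mathfrak r$. It is $\tau$-stable. Write $\mathfrak g_0=\mathfrak c_0\oplus(\mathfrak r\cap\mathfrak g_0)$ as real vector spaces. The map $(y,z)\mapsto\exp(y)z$ identifies the germ of $(\mathfrak c_0\otimes\mathbb C)\times F_R$ at $(0,o)$ with $(X,o)$. Under it, $M$ becomes $\mathfrak c_0\times(R\cap G_0)o$. Every invertible germ $(y,z)\mapsto(\phi(y),z)$, where $\phi$ is a real polynomial map fixing $0$, preserves $M$.

In both cases (3) gives a map that does not extend. ∎

## 6. Invariant structures and tangent spaces

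### Proof of Theorem 5

Let $H$ be the stabilizer of $\mathcal C_o$ in the group of $r$-jets of biholomorphisms fixing $o$. It is a closed complex Lie subgroup. Let $\mathfrak t\subset\widehat\Theta$ consist of the fields vanishing at $o$ whose $r$-jet lies in $\mathrm{Lie}(H)$. This is a closed subalgebra.

We claim that the flow of a holomorphic field $\xi$ on an open set $U$ preserves $\mathcal C$ if and only if

$$g^*\xi\in\mathfrak g+\mathfrak t\quad\text{whenever }go\in U. \tag{5}$$

To see this, consider the $r$-jets of biholomorphisms $(X,o)\to X$ that carry $\mathcal C_o$ onto a fibre of $\mathcal C$. They form the principal $H$-subbundle $B=\{j^r_og\cdot h:g\in G,\ h\in H\}$ of the $r$-th order frame bundle. The flow preserves $\mathcal C$ exactly when the lift of $\xi$ is tangent to $B$.

The lift commutes with the right action of $H$, so it suffices to test tangency at the points $j^r_og$. The tangent space of $B$ at the identity jet consists of the $r$-jets of $\mathfrak g+\mathfrak t$. Translating by $g^{-1}$ gives (5).

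If $U$ is connected and contains $o$, then $\{g:go\in U\}$ is connected. By Taylor expansion at $e$, condition (5) is then equivalent to the inclusion of the $\mathfrak g$-module generated by $\xi$ in $\mathfrak g+\mathfrak t$. In particular, a model algebra preserves $\mathcal C$ if and only if it lies in $\mathfrak g+\mathfrak t$.

Suppose no model algebra preserves $\mathcal C$, and let $f$ preserve $\mathcal C$. We may assume that its domain contains $o$. The fields in $f^*\mathfrak g$ preserve $\mathcal C$, so they satisfy (5). By Proposition 4.1(b), $f$ extends.

Conversely, a model algebra contains nonzero fields vanishing to arbitrarily high order at $o$. If it preserves $\mathcal C$, then (3) gives a map preserving $\mathcal C$ that does not extend.

In Picard number one there are no gauge algebras, and $Y=X$ in types II and III. If $\Theta$ preserves $\mathcal C$, then $H$ is the full jet group, which is transitive on the fibre of $J^r_k(X)$. So $\mathcal C$ is empty or everything. This proves the last assertion. ∎

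### Proof of Theorem 2

Put $Z=Qo=\prod Z_i$ and $W=T_oZ=\bigoplus W_i$. The tangent spaces of $Q$-cycles form the orbit $\mathcal C=G\cdot W$. It is closed because $P\cap Q$ is parabolic. Its fibre at $o$ is the connected projective manifold

$$C=P\cdot W=\prod_i C_i,\qquad C_i=(P\cap G_i)\cdot W_i.$$

A local biholomorphism that maps $\mathcal C$ into $\mathcal C$ therefore maps fibres onto fibres. So it preserves $\mathcal C$ in the sense of Theorem 5.

**Necessity.** If (1) fails, use the non-extending maps from the proof of Theorem 1. Since $Z$ is closed, it lies in a fibre or is a union of entire fibres. So these maps send all local pieces of $Q$-cycles into $Q$-cycles, and they preserve $\mathcal C$.

If $X_i=\mathbb P^n$, then $G_i$ is $SL_{n+1}$ or $Sp_{n+1}$ [On]. In the first case, every 1-jet of a local biholomorphism of $X_i$ is the 1-jet of an element of $G_i$. In the second case the same holds for contact transformations, because the linear isotropy group is the full group $CSp(D_o)\ltimes\mathrm{Hom}(T_oX_i/D_o,D_o)$. These maps, times the identity on the other factors, preserve $\mathcal C$. By (3), they do not all extend.

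**Sufficiency.** Assume (1), and suppose that a model algebra $\mathfrak M$ preserves $\mathcal C$. By Theorem 5, it suffices to show that some $X_i$ is a projective space.

Let $\mathfrak k\subset\mathfrak{gl}(T_oX)$ consist of the linear parts of the fields in $\mathfrak M$ vanishing at $o$. Its flows preserve $C$. We use two observations.

* Every $P$-stable abelian subalgebra $\mathfrak b\subset\mathfrak k$ satisfies $\mathfrak bW\subset W$. Indeed, its fixed locus in $C$ is nonempty by Borel's fixed point theorem. That locus is $P$-stable, so it is all of $C$.
* Since $Z$ is homogeneous and nondegenerate, $W\not\subset(\mathcal V_{R})_o$ for $R\neq G$, and $W\not\supset(\mathcal V_{R})_o$ for $R\neq P$. In particular, $0\neq W_i\neq T_oX_i$ for all $i$.

*Case 1: $\mathfrak M$ is a gauge algebra.* The linear parts of the fields $a\otimes\xi$ with $a(o)=0$ span

$$\mathfrak b=\mathrm{Hom}\big(T_oX/(\mathcal V_R)_o,\ (\mathcal V_{R^*})_o\big).$$

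This is $P$-stable, and it is abelian because $R^*\subset R$. The inclusion $\mathfrak bW\subset W$ forces $W\subset(\mathcal V_R)_o$ or $W\supset(\mathcal V_{R^*})_o$. Both are excluded.

*Case 2: $\mathfrak M$ is a point or contact algebra with $X_i\neq Y$.* Let $F$ be the fibre of $X_i\to Y$ through $o$. Let $\mathfrak b$ consist of the linear parts of those lifts whose underlying field on $Y$ has zero 1-jet at $o$. It is a $P$-stable abelian subalgebra of $\mathrm{Hom}(T_oY,T_oF)$.

We claim that $\mathfrak bv=T_oF$ for every nonzero $v\in T_oY$.

In the point case, take a field $\xi$ that is homogeneous quadratic in local coordinates. Its lift acts on the fibre over $y$ by the matrix $d\xi(y)$. So the linear part of the lift sends $v$ to the value at $o\in F$ of the field induced by $d(\partial_v\xi)$. Here $\partial_v\xi$ can be any linear field, and $\mathfrak{gl}(T_oY)$ is transitive on $F$.

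In the contact case, take a homogeneous cubic $h$ in (4), and trivialize $D$ by $(dp,dq)$. Then $\xi_h$ has zero 1-jet. It acts on $D_y$ by the matrix $J\,\mathrm{Hess}_{p,q}h(y)+O(|y|^2)$, where $J$ is the standard symplectic matrix. The derivative of this matrix along $v$ at the origin is $J\,\mathrm{Hess}_{p,q}(\partial_vh)$. Since $\partial_vh$ can be any quadratic form, we obtain all of $\mathfrak{sp}(D_o)$, which is transitive on $F$.

The claim follows. It forces $W_i\subset T_oF$ or $W_i\supset T_oF$, and both are excluded.

*Case 3: $\mathfrak M=\Theta(X_i)$.* Then $C_i$ is the full Grassmannian of subspaces of dimension $\dim W_i$. By Lemma 2.4(a), $X_i$ is a projective space.

*Case 4: $\mathfrak M$ is a contact algebra with $X_i=Y$.* The Hamiltonians $tp_j$ and $tq_j$ in (4) show that $\mathfrak k$ contains $\mathfrak b=\mathrm{Hom}(T_oX_i/D_o,D_o)$. If $W_i\not\subset D_o$, then $\mathfrak bW\subset W$ gives $W_i=T_oX_i$, which is excluded. So $Z_i$ is an integral manifold of $D$, and $W_i$ is a nonzero isotropic subspace of $D_o$.

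Hamiltonians that are quadratic in $(p,q)$ induce all of $\mathfrak{sp}(D_o)$. Hence $C_i$ is a full isotropic Grassmannian. By Lemma 2.4(b), $X_i$ is a projective space. ∎
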